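# Sharp thresholds for distance graphs in vector spaces over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart, Iosevich, Koh, Senger and Uriarte-Tuero proved that large subsets of $\mathbb F_q^d$ contain every $k$-point pattern of prescribed nonzero distances. The best known sufficient size for this was of order $q^{(d-3)/2+k}$. We show that the true threshold has order $q^{\lfloor (d+k)/2\rfloor}$ for all $3\le k\le d$. We also lower the exponent in their counting theorem to $(d+k-1)/2$ for configurations in general position. For graphs of bounded clique number, we reduce the coefficient of the maximum degree in the Iosevich–Parshall exponent from $1$ to the optimal $\frac12+o(1)$.

## 1. Introduction

Let $q$ be an odd prime power, let $V=\mathbb F_q^d$, and let $Q(x)=B(x,x)$ be a nondegenerate quadratic form, for example $x_1^2+\dots+x_d^2$.

A *distance graph* is a graph $H$ with edge labels $a_{uv}\in\mathbb F_q^*$. Throughout, $H$ has $k$ vertices and $n$ edges. A *realization* is a map $v\mapsto x_v$ with $Q(x_u-x_v)=a_{uv}$ on every edge. A *copy* is an injective realization.

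The *Gram matrix* of a complete distance graph on $\{1,\dots,k\}$ is
$$\big(\tfrac12(a_{1i}+a_{1j}-a_{ij})\big)_{2\le i,j\le k},\qquad a_{ii}=0 .$$
In any realization it equals $(B(x_i-x_1,x_j-x_1))$. A complete distance graph, or a tuple of points, is *nondegenerate* if this matrix is nonsingular. It is *in general position* if every subset of its vertices is nondegenerate.

### Previous results

- Hart, Iosevich, Koh, Senger and Uriarte-Tuero [1] proved, for $k-1\le n\le d$, that a set $E$ with $|E|\gg q^{d(k-1)/k+n/k}$ contains about $|E|^kq^{-n}$ copies of $H$.
- Vinh [2] showed that $|E|\ge C_kq^{(d-3)/2+k}$ forces every distance graph on $k$ vertices.
- Iosevich and Parshall [3] showed that $|E|\ge12k^2q^{(d-1)/2+\Delta}$ suffices for maximum degree $\Delta$, and gave an asymptotic count.
- Parshall [4] obtained the exponent $d-(d-k+1)/k$ for nondegenerate simplices with $k\le d$ vertices.

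To my knowledge these are the best general bounds for prescribed labels. Even for triangles, the recent account in [5] lists the exponents $(d+3)/2$ and $2(d+1)/3$ from [2, 3, 4].

Smaller exponents are known for the weaker conclusion that $E$ contains a *positive proportion* of all simplices. Chapman, Erdoğan, Hart, Iosevich and Koh [6] obtained $(d+k-1)/2$, and Pham, Shen and Xue [7, 8] improved this. The result of [6] is sometimes quoted for every simplex, but it gives only a positive proportion.

### New results

Let $\mathrm{ex}_k(V)$ be the largest size of a subset of $V$ that misses some distance graph on $k$ vertices.

**Theorem 1.** *If $3\le k\le d$ and $q>2k+1$, then*
$$\tfrac17\,q^{\lfloor (d+k)/2\rfloor}\le \mathrm{ex}_k(V)\le 25k2^k\,q^{\lfloor (d+k)/2\rfloor}.$$
*The upper bound holds for every odd $q$.*

This lowers the exponent of [2, 3] for every $k\ge4$, and for $k=3$ when $d$ is even. In the remaining case it shows that their exponent is optimal. The upper bound is nontrivial for $k\le d-1$, whereas the earlier one required $k\le d/2+1$.

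The main tool applies to each distance graph individually. Let $1\le e\le d$ with $e\equiv d\pmod2$. Choose a totally isotropic subspace $W$ of dimension $(d-e)/2$, and put $V_e=W^\perp/W$. This is a nondegenerate space of dimension $e$, and its isometry class does not depend on $W$.

**Theorem 2.** *If $H$ has a realization in $V_e$, then every $E\subset V$ with $|E|\ge5k\,q^{(d+e)/2}$ contains a copy of $H$. If it has none, then the set $W^\perp$, of size $q^{(d+e)/2}$, contains no copy of $H$.*

So if the least $e$ admitting a realization is at least $3$, the size of the largest $H$-free set is determined within a factor $5kq$.

**Corollary 3.** *If $H$ has a realization in some nondegenerate space of dimension $r$, then every set of size at least $5k\,q^{\lceil (d+r+1)/2\rceil}$ contains a copy of $H$.*

Both statements also hold when zero labels are allowed. For example, the pseudo-arithmetic progressions of [1, §2], with $a_{ij}=(i-j)^2$, have $r=1$. They therefore occur once $|E|\ge5kq^{\lceil d/2\rceil+1}$, an exponent independent of their length.

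Next we improve the counting theorem.

**Theorem 4.** *Let $2\le k\le d$, and suppose that every clique of $H$ is nondegenerate. (This is automatic if $H$ is triangle-free.) If $\delta:=q^{(d+k-1)/2}/|E|\le1$, then the number of copies of $H$ in $E$ that are in general position is*
$$\big(1+O_k(\delta+q^{-1})\big)\,|E|^kq^{-n}.$$

For complete $H$ this counts all copies, and the exponent is optimal when $d-k$ is odd. The exponent is smaller than that of [1] by at least $(k-2)(d-k+1)/(2k)$, and smaller than that of [2] by $(k-2)/2$. Theorem 1 with $d-k$ even shows that the hypothesis on cliques cannot be dropped.

Finally we treat sparse graphs with arbitrarily many vertices.

**Theorem 5.** *Let $q$ be sufficiently large in terms of $k$.*

1. *If $H$ has maximum degree $\Delta$ and chromatic number $\chi$, then every set of size at least $5k\,q^{\lceil (d+\Delta+\chi)/2\rceil+1}$ contains a copy of $H$, whatever its labels.*
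2. *For $4\le\Delta\le d$, some labelling of $K_{\Delta,\Delta}$ is missed by a set of size $q^{\lfloor (d+\Delta)/2\rfloor-1}$.*
3. *Suppose the vertices of a graph can be ordered so that each has at most $D$ earlier neighbours. Then all but a fraction $O_k(1/q)$ of its labellings occur in every set of size at least $5k\,q^{\lceil(d+D+1)/2\rceil}$.*

Part 1 improves the exponent of [3] whenever $\chi\le\Delta-5$. Graphs of bounded clique number have $\chi=o(\Delta)$ by Johansson's theorem (see [9]). For that class, with $\Delta\le d$, the optimal exponent is therefore $(d+\Delta)/2+o(\Delta)$. I do not know whether the term $\chi$ can be removed in general.

**Sources of the ideas.** Isotropic subspaces were used to build examples in [10]. Pham, Shen and Xue [7, 8] used quotients by isotropic subspaces to extract a large low-dimensional set from $E$. The new point in Theorem 2 is that, above the critical size, a random quotient covers any *prescribed* $k$ points. This misses one class of simplices in Theorem 1. For that class we show that congruent simplices form a high-dimensional expander, using Oppenheim's trickling-down argument [11].

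## 2. Standard facts

Let $\psi$ be a nontrivial additive character of $\mathbb F_q$, and let $\eta$ be the quadratic character. In a nondegenerate space of dimension $m$, write $S_t=\{x:Q(x)=t\}$. The *discrepancy* of a bipartite graph with biadjacency matrix $A$ is the operator norm $\|A-J/q\|$, where $J$ is the all-ones matrix.

**(F1)** We use Witt's extension and cancellation theorems. In each positive dimension there are two nondegenerate spaces, distinguished by the discriminant. Hence a nondegenerate space embeds in every nondegenerate space of larger dimension.

**(F2)** We always have $|S_t|\le2q^{m-1}$. Also $|S_t\setminus\{0\}|\ge\frac23q^{m-1}$ if $m\ge3$, or if $m=2$ and $t\ne0$.

**(F3)** For $t\ne0$ and $m\ge2$, the graph $Q(x-y)=t$ has discrepancy at most $2q^{(m-1)/2}$. This is the Iosevich–Rudnev estimate [12]; see also [3].

**(F4)** Take a list of affine hyperplanes in $\mathbb F_q^m$, each occurring at most twice. Its incidence graph with the points has discrepancy at most $\sqrt{2q^{m-1}}$. Indeed, the functions $1_\Pi-1/q$ are orthogonal for nonparallel hyperplanes $\Pi$, and have Gram matrix $q^{m-1}(I-J/q)$ within a parallel class.

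**(F5)** We use two forms of Weil's bound.

- If $f\in\mathbb F_q[t]$ is not a constant multiple of a square, then $|\sum_t\eta(f(t))|\le(\deg f-1)\sqrt q$.
- Let $\mathbb T$ be a one-dimensional torus over $\mathbb F_q$, and let $\vartheta$ be a character of $\mathbb T(\mathbb F_q)$. Let $f$ be a regular function on $\mathbb T$, defined over $\mathbb F_q$, with exactly two geometric zeros, both simple. Then $|\sum_{z\in\mathbb T(\mathbb F_q)}\vartheta(z)\eta(f(z))|\le2\sqrt q$.

The second form is the Riemann hypothesis for a geometrically nontrivial tame character on a curve of genus zero with at most four ramification points; compare [13].

## 3. Proof of Theorem 2

The quotient map $W^\perp\to V_e$ preserves all distances. This proves the second assertion.

For the first, we may assume $e<d$, since otherwise no set is large enough. Thus $d\ge3$. Lift a realization to points $p_v\in W^\perp$. Choose $g\in O(V)$ and $z\in V$ independently and uniformly, and put
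$$A_v=z+g(p_v+W),\qquad Z_v=|E\cap A_v|.$$
Every choice of points $x_v\in A_v$ realizes $H$. It suffices to find $(g,z)$ with $Z_v\ge k$ for all $v$, because we can then choose distinct points $x_v\in E\cap A_v$ greedily.

Let $\alpha=|E|/q^d$, and expand $1_E(x)=\sum_\xi c_\xi\psi(B(\xi,x))$. Then $c_0=\alpha=\sum_\xi|c_\xi|^2$, and
$$Z_v=|W|\sum_{\xi\in gW^\perp}c_\xi\,\psi\big(B(\xi,z+gp_v)\big).$$
Averaging first over $z$ gives
$$K:=\mathbb EZ_v=\alpha|W|=|E|q^{-(d+e)/2}\ge5k$$
and
$$\operatorname{Var}Z_v=|W|^2\sum_{\xi\ne0}|c_\xi|^2\,\Pr(g^{-1}\xi\in W^\perp).$$

By Witt's theorem, $g^{-1}\xi$ is uniform on $S_{Q(\xi)}\setminus\{0\}$. Apply (F2) in $V_e$ and in $V$, and use $|W|^2=q^{d-e}$:
$$\Pr(g^{-1}\xi\in W^\perp)\le\frac{2q^{e-1}|W|}{\frac23q^{d-1}}=\frac3{|W|}.$$
Hence $\operatorname{Var}Z_v\le3K$. By Chebyshev's inequality,
$$\Pr(Z_v<k)\le\frac{3K}{(4K/5)^2}\le\frac{15}{16k}.$$
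A union bound over the $k$ vertices finishes the proof. ∎

For Corollary 3, take $e\in\{r+1,r+2\}$ with $e\equiv d\pmod 2$ and use (F1). If $e>d$, the statement is vacuous.

## 4. Expansion between two spheres

For equal nonzero radii, estimates like the next one are known from association schemes [14]. We prove the version we need.

**Lemma 6.** *Let $N$ be nondegenerate of dimension $m\ge2$, and let $\beta\beta'\ne\gamma^2$. If $m$ is odd, assume also that $\beta\beta'\ne0$. Then the graph $B(x,y)=\gamma$ on $S_\beta\times S_{\beta'}$ has discrepancy at most $4q^{(m-2)/2}$.*

*Proof.* The Weil representation $\omega_N$ is a unitary representation of $SL_2(\mathbb F_q)$ on $\mathbb C^N$ with the following formulas.

- The element $u_b=\begin{pmatrix}1&b\\0&1\end{pmatrix}$ acts as multiplication by $\psi(bQ(x))$.
- The element $w_t=\begin{pmatrix}0&t\\-t^{-1}&0\end{pmatrix}$ has kernel $\epsilon_N\,\eta(t)^mq^{-m/2}\psi(2tB(x,y))$, where $|\epsilon_N|=1$.

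Every irreducible representation of $SL_2(\mathbb F_q)$ occurs in $\omega_{N'}$ for one of the two nondegenerate planes $N'$ [15]. Thus every element $T$ of the group algebra satisfies
$$\|\omega_N(T)\|\le\max_{\dim N'=2}\|\omega_{N'}(T)\|.$$

The element $\pi_\beta=q^{-1}\sum_b\psi(-b\beta)u_b$ acts as multiplication by $1_{S_\beta}$. Take
$$T=\pi_\beta\Big(\sum_{t\ne0}\eta(t)^m\psi(-2t\gamma)\,w_t\Big)\pi_{\beta'}.$$
In a space $N'$ of dimension $m'$, the kernel of $\omega_{N'}(T)$ is supported on $S_\beta\times S_{\beta'}$, where it equals
$$\epsilon_{N'}\,q^{-m'/2}\sum_{t\ne0}\eta(t)^{m+m'}\psi\big(2t(B(x,y)-\gamma)\big).\tag{1}$$
For $N'=N$ this is $\epsilon_Nq^{1-m/2}(A-J/q)$. It therefore suffices to show that (1) has norm at most $4$ when $N'$ is a plane.

*Suppose $m$ is even.* Then (1) is $\epsilon_{N'}(A'-J/q)$, where $A'$ is the matrix of the corresponding planar graph. If $x$ has a neighbour $y$, then $x,y$ form a basis, since their Gram determinant is nonzero. All neighbours of $x$ lie on the line $y+\mathbb F_qv$, where $v$ spans $x^\perp$. As $B(y,v)\ne0$, the form $Q$ is nonconstant on that line, so $x$ has at most two neighbours. The same holds on the other side. Hence $\|A'\|\le2$, and $\|J/q\|\le2$ by (F2).

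*Suppose $m$ is odd.* Up to a constant of modulus one, (1) equals $q^{-1/2}\eta(B(x,y)-\gamma)$. The torus $SO(N')$ acts simply transitively on each of the two circles. Fix $x_0\in S_\beta$ and $y_0\in S_{\beta'}$. The matrix is then a convolution on the torus, with eigenvalues
$$q^{-1/2}\sum_{z\in SO(N')}\vartheta(z)\,\eta\big(B(zx_0,y_0)-\gamma\big).$$
Over $\overline{\mathbb F}_q$, the function inside $\eta$ has the form $\frac12(cz+c'z^{-1})-\gamma$ with $cc'=\beta\beta'$. It has two simple zeros because $\beta\beta'\notin\{0,\gamma^2\}$. By (F5), the norm is at most $2$. ∎

## 5. Nondegenerate simplices of even codimension

**Proposition 7.** *Let $3\le k\le d$ with $d-k$ odd. Every $E\subset V$ with $|E|\ge25k2^kq^{(d+k-1)/2}$ contains every nondegenerate complete distance graph on $k$ vertices.*

The faces of the simplex may be degenerate, so Lemma 6 alone is not enough.

Put $s=k-1$, $h=d-s$ and $\theta=q^{-h/2}$. Then $h\ge2$ is even. The hypothesis says that $\alpha=|E|/q^d\ge25k2^k\theta$, so we may assume $\theta\le1/(24s)$. By (F1) there is a realization $p_1=0,p_2,\dots,p_k$ in $V$. It spans a nondegenerate subspace $U$ of dimension $s$.

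The *maximal correlation* of random variables $X,Y$ is the maximum of $\mathbb E[f(X)f'(Y)]$ over real functions of mean zero and variance at most one. If it is at most $\lambda$, then for every $f$,
$$\operatorname{Var}\mathbb E[f(Y)\mid X]\le\lambda^2\operatorname{Var}f(Y).$$

For a subspace $L\subset U$, let $G_L$ be its pointwise stabilizer in $O(V)$. We write $L+x$ for the span of $L$ and $x$. If $x,y\in U$ are independent modulo $L$, let $\rho(L;x,y)$ be the maximal correlation of $gx$ and $gy$ for uniform $g\in G_L$. For $0\le j\le s-2$, let $\rho_j$ be the maximum of $\rho(L;x,y)$ over all such triples with $\dim L=j$.

**Lemma 8.** $\rho_{s-2}\le12\theta$.

*Proof.* Here $U=L+x+y$. We have $L^\perp=P\oplus U^\perp$, where $P=U\cap L^\perp$ is a plane. Give $\xi\in L^\perp$ the coordinates $(\xi_1,\xi_2,\xi')$, where $\xi_1=B(\xi,x)$, $\xi_2=B(\xi,y)$, and $\xi'$ is the component in $U^\perp$.

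Consider the bipartite graph on
$$X=\{\xi\in L^\perp:Q(\xi)+2\xi_1=0\},\qquad Y=\{\zeta\in L^\perp:Q(\zeta)+2\zeta_2=0\}$$
with adjacency relation
$$B(\xi,\zeta)+\xi_2+\zeta_1=0.\tag{2}$$
These equations say that $x+\xi$ and $y+\zeta$ have the same inner products, with each other, with themselves and with $L$, as $x$ and $y$. Since $U$ is nondegenerate, Witt's theorem shows that the edges are exactly the pairs $(gx-x,gy-y)$ with $g\in G_L$.

The graph is thus edge-transitive, and it is biregular once isolated vertices are deleted. Consequently $\rho(L;x,y)=\sigma_2/\sigma_1$, where $\sigma_1\ge\sigma_2$ are its two largest singular values.

We claim that $|X|,|Y|\ge\frac23q^{h+1}$ and that the discrepancy is at most $4q^{h/2}$. The claim gives
$$\sigma_2\le4q^{h/2},\qquad \sigma_1\ge\tfrac23q^h-4q^{h/2}\ge\tfrac13q^h,$$
which proves the lemma. We verify it according to the rank of $Q|_P$.

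*Rank 2.* Then $V=L\oplus L^\perp$. Projecting $x+\xi$ and $y+\zeta$ to $L^\perp$ identifies the graph with one from Lemma 6, in the even dimension $h+2$. We have $\beta\beta'\ne\gamma^2$ because the projections of $x$ and $y$ form a basis of $P$. Lemma 6 and (F2) give the claim.

*Rank 0.* The sets $X$ and $Y$ are freely parametrized by $(\xi_2,\xi')$ and $(\zeta_1,\zeta')$. Equation (2) becomes $\zeta_1+B(\xi',\zeta')=-\xi_2$. This is an incidence graph of points and distinct hyperplanes in dimension $h+1$, so (F4) applies.

*Rank 1.* Write $Q(\xi)=\kappa\xi_0^2+Q(\xi')$, where $\kappa\ne0$ and $\xi_0=c_1\xi_1+c_2\xi_2$ with $(c_1,c_2)\ne(0,0)$. The vectors $\bar\xi=(\xi_0,\xi')$ form a nondegenerate space $N$ of dimension $h+1$. Put $\varepsilon=(1/\kappa,0)\in N$, so that $B(\varepsilon,\bar\xi)=\xi_0$ and $Q(\varepsilon)=1/\kappa$.

If $c_1c_2\ne0$, the bar map is a bijection from each of $X$ and $Y$ to $N$. On these sets,
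$$c_2\xi_2=\xi_0+\tfrac12c_1Q(\bar\xi),\qquad c_1\zeta_1=\zeta_0+\tfrac12c_2Q(\bar\zeta).$$
Multiplying (2) by $2c_1c_2$ turns it into
$$Q(c_1\bar\xi+c_2\bar\zeta+\varepsilon)=1/\kappa,$$
so (F3) applies.

Otherwise, by symmetry and after changing $\kappa$, we may assume $(c_1,c_2)=(1,0)$. Then $Y$ is parametrized by $\bar\zeta\in N$. The set $X$ is given by $Q(\bar\xi+\varepsilon)=1/\kappa$, with $\xi_2$ free. Equation (2) reads $B(\bar\xi+\varepsilon,\bar\zeta)=-\xi_2$. Each hyperplane occurs at most twice, since the normal vectors lie on a sphere of nonzero radius. Now (F2) and (F4) give the claim. ∎

**Lemma 9.** *We have $\rho_j\le24\theta$ for all $0\le j\le s-2$.*

*Proof.* Let $j\le s-3$, and suppose $\lambda:=\rho_{j+1}<1$. We show that $\rho_j\le\lambda/(1-\lambda)$. Starting from Lemma 8, downward induction then gives
$$\rho_j\le\big((12\theta)^{-1}-(s-2-j)\big)^{-1}\le24\theta.$$
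Choose $L,x,y$ attaining $\rho_j$.

*Step 1: $\rho_j<1$.* The correlation equals $1$ exactly when some nonconstant function on $G_L$ is right-invariant under both $G_{L+x}$ and $G_{L+y}$. So we must show that $\Gamma=\langle G_{L+x},G_{L+y}\rangle$ equals $G_L$.

If $z\in U\setminus(L+x+y)$, then $\lambda<1$ gives
$$G_{L+z}=\langle G_{L+z+x},G_{L+z+y}\rangle\subset\Gamma.$$
Repeat this argument with one such $z$ in place of $y$. We obtain $G_{L+z}\subset\Gamma$ for every $z\in U\setminus(L+x)$.

Now let $g\in G_L$. The space $U\cap(x-gx)^\perp$ contains $L$ and has dimension at least $j+2$. It therefore contains a vector $z$ outside both $L+x$ and $L+gx$. Neither $x$ nor $gx$ lies in $L+z$, and they have the same inner products with $L+z$. By Witt's theorem, some $g'\in G_{L+z}$ sends $x$ to $gx$. Hence $g\in g'G_{L+x}\subset\Gamma$.

*Step 2: trickling down, as in [11].* Fix $z\in U\setminus(L+x+y)$. Let $f(gx)$ and $f'(gy)$ attain the correlation $\rho_j$. Let $u,u'$ be the $L^2$ norms of their conditional expectations given $gz$. Then $u,u'\le\rho_j$.

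Given $gz$, the element $g$ is uniform on a left coset of $G_{L+z}$. The conditional maximal correlation of $gx$ and $gy$ is thus at most $\lambda$. By the law of total covariance and Cauchy–Schwarz,
$$\rho_j\le\lambda\sqrt{(1-u^2)(1-u'^2)}+uu'\le\lambda(1-uu')+uu'\le\lambda+(1-\lambda)\rho_j^2.$$
Equivalently, $(1-\rho_j)\big((1-\lambda)\rho_j-\lambda\big)\le0$. Step 1 now gives $\rho_j\le\lambda/(1-\lambda)$. ∎

*Proof of Proposition 7.* Let $X_i=z+gp_i$, with $z\in V$ and $g\in O(V)$ independent and uniform. Put $\lambda=24\theta$. Given $X_1,\dots,X_j$, the maximal correlation of $X_{j+1}$ and any later $X_i$ is at most $\lambda$. For $j\ge1$ this is Lemma 9. For $j=0$, (F2) and (F3) give the bound $3q^{-(d-1)/2}\le\lambda$.

We fix values of $X_1,X_2,\dots$ in $E$ one at a time. After $j$ steps we require that the conditional probabilities $\alpha_i=\Pr(X_i\in E)$ are at least $2^{-j}\alpha$ for all $i>j$. This holds for $j=0$.

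Suppose it holds for some $j<k$. For $i>j+1$, the variable $\Pr(X_i\in E\mid X_{j+1})$ has mean $\alpha_i$ and variance at most $\lambda^2\alpha_i$. The probability that it falls below $\alpha_i/2$ for some $i$ is at most
$$4k\lambda^22^j/\alpha<2^{-j}\alpha\le\alpha_{j+1}.$$
So some value of $X_{j+1}$ in $E$ preserves the requirement. After $k$ steps we have a copy in $E$. ∎

## 6. Proof of Theorem 1

**Upper bound.** Give the missing edges arbitrary nonzero labels, so that $H$ is complete. Let $r$ be the rank of its Gram matrix. Equip $\mathbb F_q^{k-1}$ with this matrix and divide by the radical. The origin and the standard basis then realize $H$ in a nondegenerate space of dimension $r$.

If $r\le k-2$, or if $r=k-1$ and $d-k$ is even, then $\lceil(d+r+1)/2\rceil\le\lfloor(d+k)/2\rfloor$, and Corollary 3 applies. The remaining case is Proposition 7.

**Lower bound for $d-k$ odd.** Let $U$ be the nondegenerate space of dimension $k-1$ that is not isometric to $V_{k-1}$. Choose $k$ affinely independent points of $U$ with nonzero mutual distances. This can be done greedily, since by (F2) each step excludes a fraction at most $(2k+1)/q<1$ of $U$.

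A realization of the resulting complete distance graph in $V_{k-1}$ would give an isometry $U\cong V_{k-1}$. So Theorem 2 supplies a set of size $q^{(d+k-1)/2}$ with no copy.

For large $q$, the Schwartz–Zippel lemma lets us take these points in general position. This proves the optimality claimed after Theorem 4.

**Lower bound for $d-k$ even.** By (F1), $V_k$ is an orthogonal sum $U\oplus A$ with $A$ an anisotropic plane. Choose a basis $p_1,\dots,p_{k-2}$ of $U$, and put $p_0=0$ and $p_{k-1}=-p_1$. As before, we can make all mutual distances nonzero. Let $H$ be the resulting complete distance graph.

Let $(x_i)$ be any realization of $H$ in $V_k$. The vectors $x_i-x_0$ with $1\le i\le k-2$ span a space isometric to $U$. Its orthogonal complement is anisotropic by Witt cancellation. The vector $w=x_1+x_{k-1}-2x_0$ is orthogonal to every $x_i-x_0$, and hence to itself. Therefore $w=0$, and
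$$Q(x_1)+Q(x_{k-1})-2Q(x_0)=2Q(p_1)=:b\ne0.\tag{3}$$

We now use the spherical colouring idea from Euclidean Ramsey theory [16]. Choose an additive character $\psi'$ with $|\arg\psi'(b)|\ge2\pi/3$. Divide the unit circle into seven equal arcs. For one arc $I$, the set
$$E_0=\{x\in V_k:\psi'(Q(x))\in I\}$$
has at least $q^k/7$ points. If $x_0,x_1,x_{k-1}\in E_0$, then (3) gives $|\arg\psi'(b)|\le4\pi/7<2\pi/3$, a contradiction.

So $E_0$ contains no realization of $H$. Neither does its preimage in $W^\perp$, which has at least $\frac17q^{(d+k)/2}$ points. ∎

## 7. Proof of Theorem 4

All implied constants depend only on $k$.

**Complete graphs.** Let $\mathcal T_j$ be the set of realizations in $E$ of the first $j$ vertices. Let $\mu_j$ give each of them mass $q^{\binom j2}|E|^{-j}$. For $\mathbf x\in\mathcal T_j$ and $l>j$, put
$$E_l(\mathbf x)=\{y\in E:Q(y-x_i)=a_{il}\text{ for all }i\le j\},\qquad F_l(\mathbf x)=\frac{q^j|E_l(\mathbf x)|}{|E|}.$$
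For any function $\phi$ of the first $j-1$ points,
$$\int\phi\,d\mu_j=\int\phi F_j\,d\mu_{j-1}.\tag{4}$$

We first show that, for $\mathbf x\in\mathcal T_{j-1}$ and $l>j$,
$$\sum_{x\in E_j(\mathbf x)}\Big(|E_l(\mathbf x,x)|-\frac{|E_l(\mathbf x)|}q\Big)^2\le16q^{d-j}|E_l(\mathbf x)|.\tag{5}$$
For $j=1$ this follows from (F3). For $j\ge2$, move $x_1$ to the origin. The points of $\mathbf x$ span a nondegenerate space $L$ of dimension $j-2$.

A candidate for vertex $j$ has a fixed component in $L$, and its component in $L^\perp$ lies on a sphere $S_\beta$. Similarly, vertex $l$ gives a sphere $S_{\beta'}$. The edge $jl$ prescribes the inner product $\gamma$ of the two components in $L^\perp$.

By Schur complementation, $\beta$, $\beta'$ and $\beta\beta'-\gamma^2$ are ratios of Gram determinants of cliques of $H$. They are therefore nonzero. Lemma 6 in dimension $d-j+2$, applied to the indicator of $E_l(\mathbf x)$, gives (5).

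In normalized form, (5) reads
$$\frac{q^{j-1}}{|E|}\sum_{x\in E_j(\mathbf x)}|F_l(\mathbf x,x)-F_l(\mathbf x)|^2\le16\,\delta^2q^{j-k+1}F_l(\mathbf x).\tag{6}$$

We now prove by induction on $j$ that
$$\mu_j(\mathcal T_j)=1+O(\delta),\qquad\int|F_l-1|^p\,d\mu_j=O(\delta^2)\tag{7}$$
for all $l>j$ and all integers $2\le p\le k+1-j$. For $j=0$ the total mass is $1$ and $F_l=1$.

Assume (7) for $j-1$. The first estimate for $j$ follows from (4) and Cauchy–Schwarz.

For the second, note that $0\le F_l(\mathbf x,x)\le qF_l(\mathbf x)$. Together with (6) and $p-2\le k-1-j$, this gives
$$\int|F_l(\mathbf x,x)-F_l(\mathbf x)|^p\,d\mu_j\le16\delta^2q^{p-2+j-k+1}\int F_l^{p-1}\,d\mu_{j-1}=O(\delta^2).$$
Also, by (4),
$$\int|F_l(\mathbf x)-1|^p\,d\mu_j\le\int\big(|F_l-1|^p+|F_l-1|^{p+1}+|F_j-1|^{p+1}\big)\,d\mu_{j-1}=O(\delta^2).$$
The induction hypothesis applies here because $p+1\le k+1-(j-1)$. The triangle inequality in $L^p$ completes the induction.

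Taking $j=k$ gives $|\mathcal T_k|=(1+O(\delta))|E|^kq^{-\binom k2}$.

**General graphs.** Regard the missing labels as variables. For a nonempty vertex set $S$, let $P_S$ be its Gram determinant, with $P_S=1$ when $|S|=1$. It does not depend on the choice of base vertex.

We claim that $P_S$ is a nonzero polynomial. This holds by hypothesis if $S$ is a clique, and it is clear if $|S|\le2$. Otherwise, choose a non-edge $uv$ in $S$ and a base vertex different from $u$ and $v$. The coefficient of $a_{uv}^2$ in $P_S$ is $-\frac14P_{S\setminus\{u,v\}}$, which is nonzero by induction.

By the Schwartz–Zippel lemma, $(1+O(1/q))q^{\binom k2-n}$ completions of the labelling are in general position. Summing the complete-graph formula over them proves the theorem. ∎

## 8. Proof of Theorem 5

**Part 1.** By Corollary 3, it suffices to realize $H$ in a nondegenerate space of dimension $m+\chi$, where $m=\Delta+1$.

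Order the vertices by repeatedly choosing one with the fewest neighbours already chosen. This ordering comes from H. T. Hall's work on the Delta conjecture for orthogonal representations of graphs; we use no result from that work.

Let $\ell(v)$ be the number of earlier neighbours of $v$, and list them in order as $u_1,\dots,u_{\ell(v)}$. When $u_j$ was chosen, $v$ had $j-1$ chosen neighbours. Hence
$$\ell(u_j)\le j-1.\tag{8}$$

Choose vectors $z_v\in\mathbb F_q^m$ such that, for every $v$:

- the first $\ell(v)$ coordinates of $z_v$ vanish, and the next one does not;
- the matrix $M_v=(z_{u_j,i})_{1\le j,i\le\ell(v)}$ is invertible.

By (8), the diagonal entries of $M_v$ are free variables, so $\det M_v$ is a nonzero polynomial. Such a choice therefore exists for large $q$.

Let $\mathcal O\subset\mathbb F_q(t)$ be the ring of rational functions regular at $0$, and put $\langle y,y'\rangle=\sum_{i=1}^mt^iy_iy_i'$. We construct $y_v\in\mathcal O^m$ in order, so that
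$$y_v\equiv z_v\pmod t,\qquad\langle y_u,y_v\rangle=-\tfrac12t^ma_{uv}\quad\text{on every edge }uv.\tag{9}$$

Write $\ell=\ell(v)$, and set $y_{v,i}=z_{v,i}$ for $i>\ell$. The required equations are
$$\sum_{i\le\ell}y_{u_j,i}\,(t^iy_{v,i})=-\tfrac12t^ma_{u_jv}-\sum_{i>\ell}t^iy_{u_j,i}z_{v,i}\qquad(1\le j\le\ell).$$
The coefficient matrix reduces to $M_v$ modulo $t$, so it is invertible over $\mathcal O$. The right side lies in $t^{\ell+1}\mathcal O$. The solution thus satisfies $y_{v,i}\in t^{\ell+1-i}\mathcal O$ for $i\le\ell$. This proves (9), and also shows that
$$\langle y_v,y_v\rangle=t^{\ell+1}r_v(t),\qquad r_v\in\mathcal O,\quad r_v(0)=z_{v,\ell+1}^2\ne0.$$
By Cramer's rule, all these rational functions have degree $O_k(1)$.

Next we specialize $t$. Let $R$ be a common denominator of the $y_{v,i}$ and the $r_v$, of degree $O_k(1)$ and with $R(0)\ne0$. The polynomials $f_v(\tau)=R(\tau^2)^2r_v(\tau^2)$ take nonzero square values at $0$. Expand
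$$\sum_{\tau\in\mathbb F_q}\prod_v\big(1+\eta(f_v(\tau))\big).$$
The empty subproduct contributes $q$. If a subproduct of the $f_v$ is a constant times a square, evaluation at $0$ shows that the constant is a square, so its contribution is nonnegative. Every other subproduct contributes $O_k(\sqrt q)$ by (F5).

The sum is therefore at least $q-O_k(\sqrt q)$. For large $q$ there is $\tau\ne0$ such that $R(\tau^2)\ne0$ and every $r_v(\tau^2)$ is a square.

Set $t=\tau^2$, and choose $w_v\in\mathbb F_q$ with $w_v^2=t^{-m}\langle y_v,y_v\rangle$. Take a proper colouring $c$ with $\chi$ colours, and put
$$x_v=(y_v,\,w_v\mathbf e_{c(v)})\in\mathbb F_q^m\oplus\mathbb F_q^\chi,\qquad Q(y,w)=t^{-m}\langle y,y\rangle-w\cdot w.$$
This form is nondegenerate, and $Q(x_v)=0$ for every $v$. On each edge, (9) gives $B(x_u,x_v)=-a_{uv}/2$. Hence $Q(x_u-x_v)=a_{uv}$, as required.

**Part 2.** Call the vertices $x_1,\dots,x_\Delta$ and $y_1,\dots,y_\Delta$. Label $x_iy_i$ by $-1$ for $i\ge2$, and label all other edges by $1$. In any realization, polarization shows that
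$$\big(B(x_i-x_1,y_j-y_1)\big)_{2\le i,j\le\Delta}$$
is the identity matrix. So there is no realization in dimension less than $\Delta-1$. Apply Theorem 2 with $e\in\{\Delta-3,\Delta-2\}$ of the same parity as $d$.

**Part 3.** Take $e\in\{D+1,D+2\}$ of the same parity as $d$. We may assume $e\le d$. Place the vertices independently and uniformly in $V_e$, in the given order.

Consider a vertex with $j\ge1$ earlier neighbours. With probability $1-O_k(1/q)$, these neighbours form a nondegenerate tuple. Take one of them as the origin, and let $L$ be their span. The $j$ distances to the new point $y$ correspond bijectively to the pair $(y_L,Q(y_{L^\perp}))$. Since $\dim L^\perp\ge2$, this pair is within $O(1/q)$ of uniform in total variation.

Summing over the vertices, the full vector of edge labels is within $O_k(1/q)$ of uniform on $\mathbb F_q^n$. Thus all but a fraction $O_k(1/q)$ of the labellings have a realization in $V_e$. Theorem 2 applies to each of them. ∎
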